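# Recurrent graph neural networks and MSO: the graded Janin–Walukiewicz theorem holds on finite digraphs and fails on finite undirected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which properties definable in monadic second-order logic (MSO) can recurrent graph neural networks (GNNs) compute? The expected answer is the graded μ-calculus. We prove this for finite directed graphs, settling the open finite graded case of the Janin–Walukiewicz theorem. We refute it for finite undirected graphs, even of maximum degree three. The counterexample is computed by a converging sum-ReLU network but by no floating-point network. For the finite-time acceptance condition of Ahvonen, Heiman, Kuusisto and Lutz, we identify the exact logic on both directed and undirected graphs.

## 1. Introduction

### 1.1 Setting

Graphs are finite, with node labels from a fixed finite set Λ. A *digraph* may have loops but no parallel edges. It is *undirected* if its edge relation is symmetric. Our results on undirected graphs hold, with the same proofs, if loops are forbidden. A *property* is an isomorphism-closed class of pointed graphs (G,v).

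Let U(G,v) be the labelled tree of walks starting at v. Write (G,v) ∼ (H,w) if these trees are isomorphic, and ∼ₖ if they are isomorphic up to depth k. The relation ∼ is graded bisimilarity, or equivalence under colour refinement. It is the intersection of the ∼ₖ. A property is *invariant* if it is closed under ∼ within the class of finite graphs considered.

For undirected G, let N(G,v) be the tree of non-backtracking walks from v. This is the universal cover, directed away from its root.

A *recurrent GNN* initialises each node with a real vector determined by its label and repeats

$$x_v\leftarrow \mathrm{COM}\bigl(x_v,\mathrm{AGG}\{\!\{x_w : vEw\}\!\}\bigr).$$

Some vectors are designated accepting. By default COM and AGG are arbitrary, as in [1]. The network is *simple* if AGG is the sum, COM is a ReLU network, and vectors are classified by a threshold on one coordinate. A *float* network uses finitely many vectors and sees multiplicities only up to a fixed bound [1].

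We consider three ways to read the answer.

- **Finite-time acceptance** [1]. A node is accepted if its vector is accepting in some round.
- **Convergence** [5]. On every graph all vectors are eventually constant, and the final vector decides.
- **Halting** [4]. On every graph there is a round in which all vectors lie in a designated halting set. The first such round decides.

MSO quantifies over sets of nodes, and MSO₂ also over sets of edges. The graded μ-calculus μGML is built from truth constants, label tests, variables, ∧, ∨, fixed points μ and ν, and the modalities "at least k out-neighbours" and "all but at most k out-neighbours". Its *μ-fragment* omits ν.

### 1.2 Previous results

Barceló et al. [3] showed that the first-order properties computed by fixed-depth GNNs are exactly those of graded modal logic.

Ahvonen et al. [1] showed that, under finite-time acceptance, real and float networks express the same MSO properties (see also [2]). Their logic GMSC is not contained in MSO, so it does not identify these properties. Their proof also evaluates the MSO formula on infinite trees.

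Pflueger et al. [13] obtained a μ-calculus characterisation relative to a fixed-point logic weaker than MSO. Bollen et al. [4] showed that simple halting GNNs express all of μGML. The converse, relative to MSO, remained open.

That converse needs a finite version of the Janin–Walukiewicz theorem. The classical theorem [11] and its graded form [10, 15] assume invariance over infinite structures too. Colcombet, Doumane and Kuperberg [6] proved the finite version for ordinary bisimulation.

Bollen and Vansummeren [5] record the graded case as open. Conditional on it, they conclude that on undirected graphs the MSO properties of converging GNNs are exactly those of μGML.

### 1.3 New results

**Theorem 1.** For a property P of pointed digraphs, the following are equivalent:

- (a) P is MSO-definable and invariant;
- (b) P is MSO-definable and computed by a converging GNN;
- (c) P is μGML-definable.

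The MSO-definable properties of pointed digraphs computed by halting GNNs are exactly the Boolean combinations of μGML formulas and statements "some node satisfies ψ", with ψ in μGML.

Together with [4], this also shows that the invariant MSO properties of *simple* halting GNNs on digraphs are exactly those of μGML.

**Theorem 2.** There is an invariant MSO-definable property P of pointed undirected graphs such that:

- (a) a simple converging GNN computes P;
- (b) no float GNN computes P under any of the three semantics;
- (c) even on graphs of maximum degree three, there is no MSO sentence θ with (G,v) ∈ P ⇔ N(G,v) ⊨ θ. In particular, P is not μGML-definable on these graphs.

Thus the hypothesis in [5] is true, but the conditional conclusion is false: invariance over undirected graphs is a weaker requirement than invariance over all digraphs. The unconditional results of [5] are unaffected. Theorem 2 also shows that "reals and floats agree on MSO" fails for converging networks on undirected graphs.

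**Theorem 3.**

- (a) A property of pointed digraphs is MSO-definable and accepted in finite time by a GNN if and only if it is definable in the μ-fragment.
- (b) A property P of pointed undirected graphs is MSO₂-definable and accepted in finite time by a GNN if and only if there is a μ-fragment formula ψ with (G,v) ∈ P ⇔ N(G,v) ⊨ ψ.

All hypotheses concern finite graphs only. Theorem 1 uses the ranked-tree theorem of [6]. Theorems 2 and 3 do not.

## 2. Tools

**Composition** (see [7]). Fix a quantifier rank q and a finite signature. The *type* of a structure is its MSO theory up to rank q. We use these standard facts.

- There are finitely many types, each definable.
- The type of a disjoint union is determined by the types of its parts.
- For some k, the unions of k and of k+1 copies of any structure have the same type.
- Quantifier-free redefinition of relations respects types.

The first three facts hold for MSO₂ as well, also when the parts are glued along a fixed list of named, pairwise non-adjacent nodes.

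**Automata and games** (see [8]). MSO over ranked infinite trees is equivalent to nondeterministic parity automata. Parity games are positionally determined. The winning region solves the one-step equations of the game, with fixed points nested according to priority. A play or branch is winning if the largest priority seen infinitely often is even.

**The ranked-tree theorem.** A *system* over a finite ranked alphabet is a finite graph with an initial node from which all nodes are reachable. A node labelled by a letter of rank n has exactly one i-th successor for each i ≤ n.

> **Theorem** ([6], Sections 3–6 of the extended version). Let L be an MSO-definable class of systems whose membership depends only on the unfolding. Then some parity tree automaton accepts the unfolding of a system S exactly when S ∈ L.

Call a set 𝓜 of multisets over a finite set R a *threshold set* if, for some K ≥ 1, membership depends only on multiplicities capped at K.

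**Lemma 4.** For each threshold set 𝓜 there is a graded modal formula ∇𝓜, positive in variables (X_r)_{r∈R}, with the following meaning. Each out-neighbour w can be assigned some r with w ∈ X_r, so that the multiset of assigned values lies in 𝓜.

*Proof.* It suffices to treat one capped vector c. Each r must be used at least c(r) times, and at most c(r) times if c(r) < K. Write c(A) = Σ_{r∈A} c(r). By Hall's theorem:

- A partial assignment meets the lower bounds iff, for every A ⊆ R, at least c(A) out-neighbours lie in ⋃_{r∈A} X_r.
- A total assignment meets the upper bounds iff, for every A ⊆ {r : c(r) < K}, all but at most c(A) out-neighbours lie in ⋃_{r∉A} X_r.

By the Mendelsohn–Dulmage theorem, if both assignments exist then a single total assignment meets all the bounds. The displayed conditions are positive graded modal formulas. ∎

## 3. What converging networks compute

**Proposition 5.**

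- (a) On digraphs, and on undirected graphs, converging GNNs compute exactly the invariant properties.
- (b) Every decidable invariant property of undirected graphs is computed by a simple converging GNN.

Rosenbluth and Grohe [14] prove a universality theorem for networks that are given the graph size. Here the size is not given. The proof of (b) uses counter machines as in [4] and a modulo-three synchroniser as in [5].

*Proof.* (a) The vector in round t depends only on the ∼ₜ-class of the node, so the computed property is invariant.

Conversely, let P be invariant. Enumerate the pointed graphs of the class effectively as g₀, g₁, …. Each node holds a *guess* gᵢ and a *stamp* τ. Initially τ = 0, and the guess is the first graph whose point has the node's label.

In each round, v forms a pointed digraph s. Its point has v's label and has one edge to the point of a private copy of each out-neighbour's guess. If s ∼ gᵢ, the state of v is unchanged. Otherwise v is *active*, and it does two things:

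1. It sets τ to one plus the largest stamp among itself and its out-neighbours.
2. It takes as its guess the first gᵢ with gᵢ ∼_τ s.

States and multisets of states can be coded as integers, so this is a GNN.

A node active in round t receives stamp t. This is clear for t = 1. For t > 1, the node or one of its out-neighbours was active in round t−1, since otherwise it would repeat a test that it has just passed.

By induction, after round t the guess of v is ∼ₜ-equivalent to (G,v). In particular, (G,v) itself is always a candidate in step 2. Hence all guesses lie in an initial segment g₀, …, gⱼ containing every (G,v) with v ∈ G.

On this finite segment, ∼ coincides with some ∼ₜ. After round t all guesses are correct, and no node is active again. Accept when the guess lies in P.

(b) The update above is computable, and so is membership of a guess in P. We simulate it on a counter machine at each node.

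*Counter machines.* Store the control state as a one-hot vector and the counters as integers. For an integer z, the truth value of z > 0 is ReLU(z) − ReLU(z−1). A simple layer can therefore test:

- whether a counter is zero;
- whether some neighbour is in a given control state;
- whether a counter is below the sum of a given counter over the neighbours.

From these tests it can choose the next control state and add −1, 0 or 1 to each counter. A node reads an unchanging sum by counting up to it.

*Messages.* Each node u first reads its degree. Once its neighbours signal that they have done so, it reads the sum b_u of their degrees. To publish a state with code c, it writes z! in a counter, where z = 2^c·3^{b_u}.

A neighbour v then reads a sum Σ m_z·z!, in which every nonzero m_z satisfies m_z ≤ deg(v) ≤ z. By uniqueness of factorial-base expansions, v recovers the multiset of states.

*Synchronisation.* A node starts at stage −1. It is at stage t once it has published its round-t state, using one of two counters according to the parity of t. Its control state displays t mod 3 and whether its guess lies in P.

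A node at stage t ≥ 0 waits until all its neighbours are at stage at least t. It then reads their round-t states and computes its next state. If that state is different, it publishes it. Otherwise it idles, changing nothing, and publishes only once some neighbour is at stage t+1.

Adjacent stages differ by at most one. So the display suffices, and no counter is overwritten while it is being read.

Suppose the simulated run is stationary from round t₀. No node can be the first to pass stage t₀, so eventually every node waits or idles forever. In each component, a node of least stage t is not waiting. It therefore idles, and its neighbours are also at stage t.

By connectivity, the whole component idles at stage t. Its round-t states are thus stationary, and they give the correct answers. ∎

## 4. Directed graphs: proof of Theorem 1

The implication (c) ⇒ (a) is standard, and Proposition 5 gives (a) ⇔ (b). Assume (a).

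The ranked-tree theorem will give an automaton that reads siblings in order and may count them modulo an integer. We remove both abilities by a duplication argument.

### 4.1 Duplicating edges

A *multigraph* may have parallel edges, and its walks are sequences of edges. The next proof shows that every pointed multigraph has the same tree of walks as some pointed digraph. So P extends to multigraphs by invariance.

**Lemma 6.** There is K ≥ 1 with the following property. Let D be a set of at least K edges leaving one node x of a pointed multigraph. Then adding a parallel copy of a suitable edge in D does not change membership in P.

*Proof.* Introduce a dummy edge e₀, with no source, whose target is the point. For e equal to e₀ or to an edge leaving x, define a digraph B_e as follows.

- Its nodes are e and copies of all original edges whose source is not x.
- A node f carries the label of the target of f.
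- There is an edge f → f′ if the target of f is the source of f′ and is not x.
- The nodes f with target x are marked *Out*.
- The node e is marked *Root* if e = e₀, and *In* otherwise.

Take the disjoint union of the B_e and add all edges from Out to In. The out-neighbours of each node f now correspond bijectively to the edges leaving the target of f. This digraph, pointed at Root, therefore has the same tree of walks as the multigraph.

Membership in P thus depends only on the type of the disjoint union, at a quantifier rank fixed by P. Let ι be the number of types, take k from the composition facts, and put K = ιk.

Some k edges in D have pieces B_e of the same type. Duplicating one of these edges adds one more piece of that type and leaves all other pieces unchanged. The type of the union is preserved. ∎

### 4.2 An automaton on ordered trees

Take a binary letter for each label in Λ and a nullary letter ⊥. Call the two successors *child* and *sibling*. A system is *proper* if its initial node is not labelled ⊥ and it has no cycle of sibling edges.

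A proper system decodes to a pointed digraph on its non-⊥ nodes. There is an edge u → w if w is reached from u by one child step followed by zero or more sibling steps.

This decoding is MSO-definable. Sibling lists contain no repetitions, so the tree of walks of the decoded graph is determined by the unfolding of the system. Properness is also determined by the unfolding. The ranked-tree theorem therefore gives a parity automaton 𝒜 for the proper systems that decode into P. Let Q be its state set and Ω its priority function.

Order the outgoing edges at each node of a pointed multigraph. The first-child/next-sibling encoding of its tree of walks is the unfolding of a proper system, with one node per edge, a root and a node ⊥. So 𝒜 accepts this encoding iff the multigraph is in P.

We restate acceptance on the ordered tree itself. Let R = Λ × Q × Ω(Q). For c ∈ Q, let H_c be the set of words

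$$(a_1,c_1,p_1)\cdots(a_n,c_n,p_n)\in R^*$$

for which there are states s₁ = c, s₂, …, s_{n+1} such that:

- in state sᵢ on letter aᵢ, 𝒜 may send cᵢ to the child and s_{i+1} to the sibling;
- s_{n+1} accepts ⊥;
- pᵢ = max_{j≤i} Ω(sⱼ).

For r = (a,c,p), call a its label and p its priority, and put H_r = H_c. Let R₀ consist of the one-letter words in H_c, where c is the initial state.

A *run* assigns to each tree node an element of R with the correct label. The root gets an element of R₀, and the children of an r-node spell a word in H_r. A run is accepting if every infinite branch satisfies the parity condition.

These runs are regroupings of the runs of 𝒜 on the encoding. Hence:

> (∗) An ordered pointed multigraph is in P iff its tree of walks has an accepting run.

### 4.3 Removing order and modular counting

Let 𝓜_r be the set of multisets M over R for which some word in H_r has a multiset of letters M⁺ satisfying

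$$M^+(r')\ge M(r')\ \text{ for all } r',\qquad M^+(r')=M(r')\ \text{ whenever } M(r')<K.$$

This is a threshold set. Indeed, fix which coordinates are below K, and fix their values. In the remaining coordinates, which range over the integers at least K, the set is downward closed. By Dickson's lemma its complement has finitely many minimal elements.

Consider the following parity game on a digraph G. Positions are pairs (u,r) with matching labels, and their priority is that of r. At (u,r), Eve chooses a position (w,r_w) for every out-neighbour w, so that the multiset of the r_w lies in 𝓜_r. Adam moves to one of these positions. A player who cannot move loses.

By Lemma 4, the one-step equations are

$$X_r=\mathrm{label}(r)\wedge\nabla\mathcal M_r .$$

So a μGML formula says that Eve wins from (v,r) for some r ∈ R₀. We show that this formula defines P.

If (G,v) ∈ P, order its edges arbitrarily. An accepting run from (∗) is a winning strategy for Eve.

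Conversely, fix a positional winning strategy from (v,r), with r ∈ R₀. Let G′ be the digraph of positions reachable under it, pointed at (v,r). Its tree of walks is U(G,v).

Process the nodes x of G′ one at a time. Let M be the multiset Eve chooses at x, and fix a witnessing word with multiset M⁺. Whenever M⁺(r′) > M(r′), at least K edges lead from x to positions with second component r′. Apply Lemma 6 repeatedly to these edges until there are M⁺(r′) of them.

This process creates no nodes and no newly adjacent pairs, and it preserves membership in P. In the resulting multigraph, order the edges at each node to spell its witnessing word.

The second components of the positions now form a run. It is accepting because every infinite walk follows Eve's strategy. By (∗), the multigraph is in P, and hence so is (G,v). This proves (c).

### 4.4 Halting networks

Let P be MSO-definable and computed by a halting GNN. The answer at (G,v) depends only on the ∼-class of v and on the set of ∼-classes occurring in G. Write G_u for the subgraph reachable from u. We may therefore replace (G,v) by

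$$(G_v,v)\sqcup\bigsqcup_{u\in G}G_u .$$

For digraphs A and A′, put A ≈ A′ if A ⊔ B and A′ ⊔ B agree on P for every pointed B. Define ≈ on pointed digraphs symmetrically.

By composition, there are finitely many classes, each MSO-definable. The relation respects disjoint unions, and A ⊔ A ≈ A. So the answer depends only on the class of (G_v,v) and the set of classes of the G_u.

For each class, "G_u lies in this class" is an invariant MSO property of (G,u), and likewise for (G_u,u). By (a) ⇒ (c), these properties are μGML-definable. This gives the required Boolean combination.

Conversely, take such a combination. It is MSO-definable. The *profile* of a pointed graph records which of the finitely many μGML formulas involved hold at its point.

Run the network of Proposition 5(a). After each of its rounds, insert one voting round for each set S of profiles, in order of increasing size. In the round for S, a node votes to halt iff it was inactive in the last simulated round and the profile of its guess lies in S.

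When all nodes are inactive, all guesses are final and hence correct. The first unanimous vote is therefore for exactly the set of profiles occurring in G. Each node then knows this set and its own profile, and so knows the answer. ∎

## 5. Undirected graphs: proof of Theorem 2

Call a node *small* if it has at most three neighbours. Call a graph *light* if every edge has a small endpoint and every small node has at most one neighbour that is not small. Define P as follows.

> (G,v) ∈ P iff the component of v is light and has a permutation σ such that σ(u) is a neighbour of u for every u.

For a bipartite component, such a permutation exists exactly when there is a perfect matching.

**P is MSO-definable.** A light graph has an 8-colouring in which the neighbours of each small node receive distinct colours. To see this, give one colour to all nodes that are not small. Colour the small nodes greedily with seven more colours, noting that each shares a small neighbour with at most six other nodes.

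Given such a colouring, a pair (u,w) ∈ E is specified by a small endpoint, the colour of the other endpoint, and a direction. Every subset of E is therefore coded by sixteen node sets. So MSO can quantify over σ.

**P is invariant.** We use the standard averaging argument for linear programs under colour refinement (see [9]).

Let (G,v) ∼ (H,w), with both graphs connected. The same ∼-classes occur in both, and a node of class c has the same number m_{cd} of neighbours of class d in both. In particular, lightness transfers.

Given σ on G, average its permutation matrix with its transpose. This gives a symmetric stochastic matrix x supported on the edges. When m_{cd} > 0, let y_{cd} be the average of x over adjacent pairs of classes (c,d). Then

$$y_{cd}=y_{dc},\qquad \sum_d m_{cd}\,y_{cd}=1 .$$

So y defines a doubly stochastic matrix supported on the edges of H. Birkhoff's theorem gives the required permutation of H.

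**Part (a).** P is decidable and invariant, so Proposition 5(b) applies.

**Part (b).** In this part and the next, all nodes have the same label.

Subdivide every edge of K_{n,m} twice. The result is connected, light and bipartite, and it has a perfect matching iff n = m.

Let n exceed the multiplicity bound of a float GNN, and compare the cases m = n and m = n+1. By induction on rounds, all original nodes of both graphs share one vector, and all subdivision nodes share one vector. None of the three semantics can distinguish the two graphs.

**Part (c).** For n ≥ 1, let Dₙ be the complete binary tree of height n, with every edge between two inner nodes subdivided once. Its bipartition consists of the 2ⁿ−1 inner nodes and 2(2ⁿ−1) other nodes.

Build G_{n,m} from 2^m *left* copies of Dₙ and 2ⁿ *right* copies of D_m. Join each left copy to each right copy by one edge between leaves, using every leaf exactly once. Point the graph at the root v of a left copy.

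This graph is connected and bipartite. Its degrees are at most three, so it is light. The sizes of its two sides differ by

$$2^m(2^n-1)-2^n(2^m-1)=2^n-2^m .$$

So it is not in P when n ≠ m.

When n = m, number the left copies and the right copies from 1 to 2ⁿ. Take all joining edges between copies with different numbers. This leaves one uncovered leaf in each copy. Match every inner node to its neighbour in the direction of that leaf. The result is a perfect matching, so (G_{n,n},v) ∈ P.

Let uₙ[·] be Dₙ re-rooted at a leaf, with a hole attached below every other leaf. Up to isomorphism, it does not depend on the chosen leaf. The tree N(G_{n,m},v) is Dₙ with a tree Y below each leaf, where

$$Y=u_m[Z],\qquad Z=u_n[Y].$$

Suppose θ exists. Fix an order on the children in each Dₙ and each uₙ, and take a parity automaton equivalent to θ on the resulting ranked trees.

The *summary* of a run on uₙ consists of its initial state and the set of pairs

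(state at a hole, largest priority on the path to that hole).

There are finitely many summaries. Hence there are n ≠ m such that uₙ and u_m admit exactly the same summaries.

Take an accepting run on N(G_{n,n},v). Build a run on N(G_{n,m},v) from the top down, starting with the same run on Dₙ. Each further block imitates a block of the old run, using a run with the same summary. Below each new hole, imitate the block below an old hole that has the same pair.

Every infinite branch of the new run has the same sequence of block priorities as some branch of the old run. So the new run is accepting, although (G_{n,m},v) ∉ P. This is a contradiction.

Finally, (G,v) is graded bisimilar to N(G,v) with its edges made symmetric. Every μGML formula on undirected graphs therefore translates into an MSO sentence on N(G,v). So P is not μGML-definable. ∎

## 6. Finite-time acceptance: proof of Theorem 3

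Call P *open* if each member has a depth k such that its whole ∼ₖ-class lies in P. The properties accepted in finite time by GNNs are exactly the open ones (compare [1, Theorem 3.4]). Indeed, the round-k vector depends only on the ∼ₖ-class, and a GNN can compute that class in round k. Open properties are invariant.

Write tree(G,v) for U(G,v) in the directed case and for N(G,v) in the undirected case. In both cases, the depth-k part of this tree and the ∼ₖ-class determine each other (see [12] for universal covers). A *dart* is an ordered pair of adjacent nodes.

### 6.1 From formulas to networks

On finitely branching trees, a μ-fragment formula is the union of its finite approximants. These have finite modal depth, so the property defined is open.

In the directed case, the property is MSO-definable by the standard translation.

In the undirected case, N(G,v) is the tree of walks of a digraph whose nodes are v and the darts of its component. MSO₂ can guess a depth-first spanning tree of that component. Every edge then joins an ancestor to a descendant, so a set of darts is coded by two edge sets. Hence the property is MSO₂-definable.

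### 6.2 From networks to formulas

Let P be open, and definable in MSO in the directed case or in MSO₂ in the undirected case.

A *pattern* is a finite unordered labelled rooted tree in which some leaves are marked *open*. It is a *prefix* of any tree obtained by attaching forests below its open leaves. A pattern is *bad* if it is a prefix of tree(G,v) for some (G,v) ∉ P. By openness:

> (†) (G,v) ∉ P iff all prefixes of tree(G,v) are bad. It suffices to check the depth-k truncations, with their depth-k nodes open.

A *forest* is now a finite multiset of patterns, written additively. Write a(F) for the pattern with a non-open root labelled a and children F.

A *context* C is a pattern with a distinguished non-open node. The pattern C[F] is obtained by adding the members of F as further children of that node. Define

$$F\equiv F'\quad\text{iff}\quad\text{for every } C,\ \ C[F]\text{ is bad}\iff C[F']\text{ is bad}.$$

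This equivalence respects sums and the operations a(·).

**Lemma 7.** The equivalence ≡ has finitely many classes, and there is K such that K·T ≡ (K+1)·T for every pattern T.

The lemma implies the theorem as follows. The class of a forest depends only on the multiplicities of the classes of its members, capped at K.

For each class γ of patterns, let X_γ be the set of tree nodes whose subtree has a prefix in γ. A node labelled a lies in X_γ iff one of the following holds:

- the open leaf labelled a lies in γ;
- the subtrees at its children have prefixes forming a forest F with a(F) ∈ γ.

By Lemma 4, these conditions are positive graded modal equations. The sets X_γ are their least solution, by induction on the height of patterns.

Whether a(F) is bad depends only on a and the class of F. So a further positive modal formula in the X_γ says that some prefix at the root is not bad. By (†), it defines P. Writing the simultaneous least fixed point as nested least fixed points gives a μ-fragment formula. In the directed case, it can be evaluated on G itself.

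It remains to prove Lemma 7.

### 6.3 The directed case

A *completion* of a forest replaces each open leaf by a disjoint pointed digraph whose point has that leaf's label. The roots of the forest are marked. By invariance, a pattern is bad iff one of its completions lies outside P.

By composition, the set of types of the completions of F determines the class of F. So there are finitely many classes.

Take K = ιk, with ι the number of types and k as in Section 2. Among K completions of T, some k have the same type, and one more of these can be added without changing the type of the union. Among K+1 completions, one can likewise be removed. Hence K·T ≡ (K+1)·T. ∎

### 6.4 The undirected case: finitely many classes

Here we cannot attach independent copies of G at the leaves, since that changes degrees. We use finite covers instead.

A pattern is a prefix of N(G,v) iff it is *realised* at v. This means that there is a label-preserving map h into G that sends the root to v, and maps the tree-neighbours of each non-open node x bijectively onto the neighbours of h(x).

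Every undirected graph has finite loopless covers of arbitrarily large girth: take the bipartite double cover and use residual finiteness of free groups. Covers preserve N(G,v) and membership in P. So every bad pattern is realised *injectively* in a loopless pointed graph outside P.

A *split graph* is a loopless undirected graph with two distinct, non-adjacent named nodes s and t of the same label a.

- It *carries a forest F* if a(F) is realised at s by a map sending no other pattern node to s or t.
- A pointed split graph *carries a context C* if C is realised at the point by a map sending the distinguished node to t, and no other node to s or t.

Let B be a pointed split graph and B′ a split graph with the same terminal label. Form B∗B′ by identifying the t of each with the s of the other. We claim:

> C[F] is bad iff B∗B′ ∉ P for some B carrying C and some B′ carrying F.

If such B and B′ exist, then B∗B′ realises C[F], so this pattern is bad.

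Conversely, realise C[F] injectively in a loopless (G,v) ∉ P. Let x be the image of the distinguished node. Split x into two nodes: s receives the edges to the roots of F, and t receives the other edges. If v = x, let t be the point.

The resulting split graph carries F, and with its point it carries C. Gluing two copies gives a double cover of G, which lies outside P. This proves the claim.

By composition, the class of F is determined by the set of MSO₂-types of the split graphs carrying F. So the number I of classes is finite.

### 6.5 The undirected case: excluding modular counting

By finiteness, there are b ≥ 1 and p ≥ 2 such that

$$n\cdot F\equiv(n+p)\cdot F\qquad\text{for all forests } F \text{ and all } n\ge b. \tag{1}$$

Put K = I(b+p+1). We prove that, for every context C, pattern T and n ≥ K,

$$C[n\cdot T]\text{ bad}\ \Longrightarrow\ C[(n+1)\cdot T]\text{ bad}. \tag{2}$$

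Iterating (2) and then applying (1) gives the converse implication. So (2) completes the proof of Lemma 7.

Realise C[n·T] injectively in a loopless (G,v) ∉ P. Let x be the image of the distinguished node, and write λ for the labelling.

**Stable patterns on darts.** For a dart (u,w), consider the non-backtracking walks from w whose first step is not to u. Let S_ℓ(u,w) be their tree truncated at depth ℓ, with its depth-ℓ nodes open.

As ℓ grows, the set of contexts that make S_ℓ(u,w) bad decreases. There are only finitely many such sets. So we can fix ℓ with S_ℓ(e) ≡ S_{ℓ+1}(e) for every dart e of G. Writing S = S_ℓ, this says

$$S(u,w)\equiv\lambda(w)\Bigl(\sum_{wEz,\ z\ne u}S(w,z)\Bigr). \tag{3}$$

Among the n darts from x to the roots of the copies of T, at least b+p+1 have their patterns S(e) in one class γ. Choose p of them, say (x,w₁), …, (x,w_p).

**A family of graphs.** Build H_m from disjoint copies G′, G″, G¹, …, G^m of G. In each Gʲ:

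1. delete the p edges from xʲ to w₁ʲ, …, w_pʲ;
2. join w₁ʲ to x′;
3. join w₂ʲ, …, w_pʲ to x″.

Point H_m at v′. It consists of G′ ⊔ G″ and m identical pieces glued at x′ and x″. By composition, its membership in P is constant for large m.

**H_m lies outside P when p divides m.** Let π: H_m → G be the projection, and assign the pattern S(πe) to each dart e of H_m. Away from the copies of x, the map π is bijective on outgoing darts.

At a copy of x, the multiset of classes on the outgoing darts differs from that at x only in the multiplicity of γ. The change is m at x′, m(p−1) at x″, and −p at each xʲ. These are multiples of p, and the multiplicity remains at least b+1.

By (1), the corresponding forests are equivalent, even after one dart and its image are omitted. So (3) also holds in H_m, for the patterns S(πe).

Similarly, the pattern

$$\lambda(v')\Bigl(\sum_{v'Ez}S\bigl(\pi(v',z)\bigr)\Bigr)$$

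is bad, because its forest of children is equivalent to that of a prefix of N(G,v).

Starting from this pattern, repeatedly replace each S(πe) by the right-hand side of (3) in H_m. Every replacement preserves badness. After k rounds, the pattern agrees with N(H_m,v′) up to depth k. By (†), (H_m,v′) ∉ P.

**Conclusion.** It follows that (H_m,v′) ∉ P for *all* large m.

Moreover, H_m realises C[(n+m)·T] at v′. The original pattern lies in G′, and each Gʲ supplies one new copy of T rooted at w₁ʲ. By injectivity, that copy avoids xʲ and w₂ʲ, …, w_pʲ. So the only change it sees is that its parent is now x′.

Choose a large m ≡ 1 (mod p). Then C[(n+m)·T] is bad, and (1) shows that C[(n+1)·T] is bad. This proves (2), Lemma 7 and Theorem 3. ∎

## 7. Consequences and remaining questions

On digraphs, the iteration of the equations in Section 6.2 is a float GNN. We thus recover the reals-versus-floats theorem of [1], assuming agreement between formula and network only on finite graphs. We also identify the common class of MSO properties as the μ-fragment.

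On undirected graphs, the same iteration is a finite-state network with states on darts. We do not decide whether states on nodes always suffice.

We also do not give an exact logic for converging networks relative to MSO on undirected graphs. By Theorem 2, any such logic must express matching conditions that no parity automaton on the universal cover can check.
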